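\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}
\title[Tamely ramified endomorphisms and Bott vanishing]
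{Tamely ramified endomorphisms and Bott vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kawakami and Totaro gives Bott vanishing on every normal projective
variety with an int-amplified endomorphism of degree prime to the characteristic.
We show, in every odd characteristic, that tame ramification cannot replace the
condition on the degree, even for polarized endomorphisms of klt Fano varieties of
Picard number one. For smooth surfaces, on the other hand, we prove that
separability is enough.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
Our main results are Theorems \ref{Tame} and \ref{Surf}. A finite morphism is called
{\it tame} if it is tamely ramified along every prime divisor; see \ref{conv} for
this and the other terminology.

\begin{theorem}\label{Tame}
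Suppose that $p>2$, and let $n\ge 6$ and $b\ge 1$ be integers. Then there are a normal
projective variety $X$ of dimension $n$, an ample base point free Cartier divisor
$L$ on $X$, and an endomorphism $f:X\to X$ such that:
\begin{itemize}
\item[(1)] $X$ is $\Q$-factorial of Picard number one and $-K_X$ is ample.
If $n\ge 2p+6$, then $X$ is klt.
\item[(2)] $f$ is tame, and $f^*L\sim qL$ for an integer $q>1$.
\item[(3)] $H^i(X,\OO_X(rL))\ne 0$ for some $i>0$ and some $r\ge b$.
\end{itemize}
In particular, a tame polarized endomorphism does not force Bott vanishing.
\end{theorem}

\begin{corollary}\label{Deg}
The variety $X$ of Theorem $\ref{Tame}$ has a tame polarized endomorphism, but the
degree of each of its non-isomorphic endomorphisms is divisible by $p$.
\end{corollary}

\begin{theorem}\label{Surf}
Let $X$ be a smooth projective surface with a separable int-amplified endomorphism
$($here $p=2$ is allowed$)$. Then $X$ satisfies Bott vanishing.
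\end{theorem}

We outline the proof of Theorem \ref{Tame}. The group $\Z/p$ acts on a weighted
projective space $Y$ by translations $y_j\mapsto y_j+Q_j(x)$, freely in codimension one,
and $X$ is the quotient. The endomorphism is a composite $X\to\PP^n\to Y\to X$, where the
first arrow is a general projection. It is tame because all the wild ramification of
$Y\to X$ lies in codimension $\ge 2$. Now every syzygy of the forms $Q_j$ gives an
invariant. We choose forms of degree at most $w$ with a minimal syzygy of degree $w^2$,
and find that the section ring of $L$ needs a generator of degree about $w/p$.
For large $w$ this is incompatible with the vanishing of the groups in (3).

Kawakami and Totaro \cite[Theorem C]{KT} proved Bott vanishing for normal projective
varieties having an int-amplified endomorphism of degree prime to $p$; a logarithmic
version is in \cite{To}. Some hypothesis is needed, because of the Frobenius.
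Separability is too weak: Nakayama \cite[Example 4.5]{N2} found a non-toric rational
surface with a separable polarized endomorphism, and \cite[Proposition 5.1]{KT} gives a
smooth threefold with such an endomorphism on which Bott vanishing fails.

These results leave two questions open. The endomorphisms in the two examples are wildly
ramified along exceptional divisors, so the first question is whether Bott vanishing
holds as soon as the endomorphism is tame. The trace map on differential forms, which
drives the proof in \cite{KT}, is then still surjective in codimension one.
Theorem \ref{Tame} gives a negative answer, already for forms of degree zero.
The second question is whether the smooth threefold of \cite{KT} can be replaced by a
smooth surface. By Theorem \ref{Surf} it cannot. The essential case is that of a rational
surface with a wild endomorphism, whose structure is described in Proposition \ref{str}.

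\begin{remark}
(1) The varieties in Theorem \ref{Tame} are singular, and tameness is imposed only along
the prime divisors of $X$ itself. We do not settle the first question for smooth
varieties of dimension $\ge 3$, nor for $p=2$.

(2) The action has to be non-linear. For a linear action of a finite group on a standard
graded polynomial ring, the invariant ring has no local cohomology in positive degree,
by Symonds \cite{Sy}.

(3) The forms $Q_1,Q_2,Q_3$ in \ref{constr} are Caviglia's example \cite{Ca} of an ideal
of large regularity. In Lemma \ref{omega} we use a twisted Koszul complex in the way
Lipman \cite{Li} does for the Brian\c con--Skoda theorem.
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions.}
\end{setup}

\par\noindent (1)
Endomorphisms of projective varieties are surjective, hence finite. An endomorphism $f$
is {\it polarized} if $f^*H\sim qH$ for an ample Cartier divisor $H$ and an integer
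$q>1$. It is {\it int-amplified} if $f^*H-H$ is ample for some ample Cartier divisor $H$.
When $f$ is separable, $R_f\sim K_X-f^*K_X$ is its ramification divisor.

\par\noindent (2)
A finite surjective separable morphism $g:V\to V'$ of normal varieties is {\it tame} if,
for every prime divisor $E\subset V$, the ramification index along $E$ is prime to $p$
and $k(E)$ is separable over $k(g(E))$. Composites of tame morphisms are tame. So are
finite surjective morphisms which are \'etale in codimension one, and Galois covers of
degree prime to $p$.

\par\noindent (3)
A normal projective variety $X$ satisfies {\it Bott vanishing} if
$$H^i(X,\Omega_X^{[j]}(A))=0$$
for all $i>0$, $j\ge 0$ and all ample Cartier divisors $A$. Here $\Omega_X^{[j]}$ is the
double dual of $\Omega_X^j$.

\par\noindent (4)
A normal variety $V$ with $\Q$-Cartier $K_V$ is {\it klt} if every prime divisor on every
normal variety with a birational morphism to $V$ has positive log discrepancy.

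\par\noindent (5)
A {\it negative curve} on a smooth projective surface is an irreducible curve $C$ with
$C^2<0$. We abbreviate $H^i(X,\OO_X(M))$ to $H^i(M)$.

\par\vskip 0.5pc
We need three known vanishing theorems. They are \cite[Theorem C]{KT},
\cite[Theorem III.1]{Ha} and a part of \cite[Theorem 3]{Mk}, respectively.

\begin{theorem}\label{known}
\begin{itemize}
\item[(1)] A normal projective variety with an int-amplified endomorphism of degree prime
to $p$ satisfies Bott vanishing.
\item[(2)] Let $X$ be a smooth projective rational surface with $|-K_X|\ne\emptyset$, and
$M$ a nef divisor with $-K_X\cdot M\ge 2$. Then $H^1(M)=0$.
\item[(3)] Kodaira vanishing holds on smooth projective surfaces of Kodaira dimension
$\le 0$.
\end{itemize}
\end{theorem}

The next lemma is a standard dimension count. It is the only place where $p>2$ is used.

\begin{lemma}\label{proj}
Suppose that $p>2$. Let $X$ be a normal projective variety of dimension $n\ge 1$ and $L$
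an ample Cartier divisor. Then there is a tame morphism $g:X\to\PP^n$ with
$g^*\OO(1)\cong\OO_X(rL)$ for some $r>0$.
\end{lemma}

\begin{proof}
Choose $r$ so that $rL$ is twice a very ample divisor, and set $V=H^0(rL)$. Then $V$
generates $2$-jets at every smooth point of $X$. Let $s\in V^{n+1}$ be a tuple which does
not vanish at a smooth point $x$. It defines a morphism $g$ to $\PP^n$ near $x$; let
$\Delta$ be its Jacobian determinant in local coordinates. Call $x$ {\it bad} for $s$ if
$$\ker(dg_x)\cap\ker(d\Delta_x)\ne 0.$$
This is a closed condition on the $2$-jet of $g$ at $x$. The bad jets lie in the
irreducible hypersurface $\{\Delta(x)=0\}$. As $p\ne 2$, the jet of
$(z_1,\dots,z_{n-1},z_n^2)$ lies in this hypersurface and is not bad. Hence the bad jets
have codimension $\ge 2$, and the bad pairs $(x,s)$ form a set of dimension at most
$\dim V^{n+1}+n-2$.

Take $s$ general. It has no zero, so $g:X\to\PP^n$ is finite and surjective. The bad
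points have codimension $\ge 2$; in particular $\Delta\ne 0$ and $g$ is separable. Let $E$
be a prime divisor and $x\in E$ a general point. If $\Delta(x)\ne 0$, then $g$ is \'etale
at $x$. Otherwise $\ker(dg_x)\ne 0$, so $d\Delta_x\ne 0$ and $\Delta$ is a local equation
of $E$. Then $dg_x$ is injective on $T_xE=\ker(d\Delta_x)$, and $k(E)/k(g(E))$ is
separable. If $e$ is the ramification index along $E$, then $\Delta$ vanishes along $E$ to
order at least $e-1$. Thus $e\le 2<p$.
\end{proof}

The following result and its proof are due to Nakayama \cite{N1}, \cite{N2}.

\begin{lemma}\label{neg}
Let $f$ be a separable endomorphism of degree $d>1$ of a smooth projective surface $X$.
Then $X$ has only finitely many negative curves. After $f$ is replaced by a power, each of
them satisfies $f^*C=qC$, where $q=\sqrt{\deg f}$.
\end{lemma}

\begin{proof}
On $N^1(X)$ we have $f_*f^*=d$, and hence $f^*f_*=d$. Let $C$ be a negative curve and
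$C'=f(C)$. The effective divisor $f^*C'$ is numerically proportional to $C$, so
$f^*C'=eC$ for an integer $e>0$, and $d\,C'^2=e^2C^2$. Thus $f$ acts injectively on the
set of negative curves. If $C$ is not a component of $R_f$, then $e=1$ and
$|C'^2|<|C^2|$. Therefore $f^i(C)$ is a component of $R_f$ for infinitely many $i$. By
injectivity, $C$ is periodic and its orbit contains a component of $R_f$. So there are
finitely many negative curves. A power of $f$ fixes all of them, and then $e^2=\deg f$.
\end{proof}

The last lemma of this section is a special case of Meng's criterion
\cite[Theorem 1.1]{Me}. We include the argument, which works in any characteristic.

\begin{lemma}\label{eig}
Let $f:X\to X$ be int-amplified, and $B$ a Cartier divisor with $f^*B\equiv B$. Then
$B\equiv 0$.
\end{lemma}

\begin{proof}
Choose an ample $H$ and a real number $c>1$ such that $f^*H-cH$ and $H\pm B$ are nef. The
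automorphism $(f^*)^{-1}$ of $N^1(X)$ preserves the nef cone. So $c^{-r}H-(f^*)^{-r}H$ and
$(f^*)^{-r}H\pm B$ are nef for all $r>0$. Adding them and letting $r\to\infty$, we see that
$B$ and $-B$ are both nef.
\end{proof}

\section{Wild quotients of weighted projective spaces}

In this section we construct the varieties of Theorem \ref{Tame} and establish their
properties in three lemmas.

\begin{setup}\label{constr}
{\bf The construction.}
Fix integers $c\in\{0,p\}$, $a\ge 4+c$ and $w\ge 2$, with $w$ prime to $p$. Set $m=3+c$ and
$n=a+m-1$. In $k[x_1,\dots,x_a]$, with $\deg x_i=1$, consider the forms
$$Q_1=x_1^w,\qquad Q_2=x_2^w,\qquad Q_3=x_1x_3^{w-1}-x_2x_4^{w-1},$$
and $Q_{3+j}=x_{4+j}$ for $1\le j\le c$. Let $d_j=\deg Q_j\in\{w,1\}$, and let
$$S=k[x_1,\dots,x_a,y_1,\dots,y_m],\qquad \deg y_j=d_j.$$
The formulas $\sigma(x_i)=x_i$ and $\sigma(y_j)=y_j+Q_j$ define a graded automorphism
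$\sigma$ of $S$ of order $p$. Put
$$R=S^{\sigma},\qquad Y=\Proj S,\qquad X=\Proj R=Y/\langle\sigma\rangle,$$
and let $\pi:Y\to X$ be the quotient map. Then $X$ is a normal projective variety of
dimension $n$. It is $\Q$-factorial of Picard number one, because the weighted projective
space $Y$ is.

The elements $N_j=y_j^p-Q_j^{p-1}y_j$ are invariant. Let $\ell=pw$, and let
$W\subset R_{\ell}$ be the span of the $n+1$ elements
$$x_1^{\ell},\ \dots,\ x_a^{\ell},\quad N_1^{w/d_1},\ \dots,\ N_m^{w/d_m}.$$
They have no common zero on $Y$. Hence $\OO_X(\ell)=\OO_X(L)$ for an ample base point free
Cartier divisor $L$, and $W$ defines a finite morphism $\varphi:X\to\PP^n$. Since $R$ is
normal, $H^0(rL)=R_{r\ell}$ for all $r\ge 0$.
\end{setup}

\begin{lemma}\label{endo}
The morphism $\pi$ is \'etale in codimension one, and $-K_X$ is ample. If $p>2$, then $X$
has a tame endomorphism $f$ with $f^*L\sim qL$ for some $q>1$.
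\end{lemma}

\begin{proof}
For $i=1,2$, the open set $\{x_i\ne 0\}$ of $Y$ is the affine space $\{x_i=1\}$, and there
$\sigma$ sends $y_i$ to $y_i+1$. So the action is free outside $\{x_1=x_2=0\}$, which has
codimension two. Hence $\pi$ is \'etale in codimension one and $K_Y=\pi^*K_X$. This gives
the first two assertions.

Let $\mu:\PP^n\to Y$ be given by $(x,z)\mapsto(x,z_1^{d_1},\dots,z_m^{d_m})$. It is a
Galois cover of degree $w^3$, hence tame, and $(\pi\circ\mu)^*\OO_X(L)\cong\OO(\ell)$.
Take $g:X\to\PP^n$ and $r$ as in Lemma \ref{proj}. Then $f=\pi\circ\mu\circ g$ is tame, and
$f^*L\sim r\ell L$.
\end{proof}

\begin{lemma}\label{nonvan}
Let $b\ge 1$ and suppose that $w\ge p(b+n+1)$. Then $H^i(rL)\ne 0$ for some $i>0$ and some
$r\ge b$.
\end{lemma}

\begin{proof}
For $s\in S$, write
$$s=s_0(x)+\sum_{j=1}^m s_j(x)\,y_j+(\text{terms of degree}\ge 2\text{ in }y_1,\dots,y_m).$$
Let $\tau(s)\in k[x_3,x_4]$ be obtained from $s_1$ by setting $x_i=0$ for all $i\ne 3,4$.

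\begin{claim}\label{div}
If $s\in R$, then $x_3^{w(w-1)}$ divides $\tau(s)$. In particular, $\tau(R_d)=0$ for all
$d<w^2$.
\end{claim}

To prove the claim, evaluate the equality $\sigma(s)=s$ at $y=0$. This gives
$$\sum_{j=1}^m s_jQ_j\in(Q_1,\dots,Q_m)^2.$$
Let $\varepsilon$ be a new variable, and substitute $x_1=\varepsilon x_4^{w-1}$,
$x_2=\varepsilon x_3^{w-1}$ and $x_i=0$ for $i\ge 5$. Then $Q_1$ becomes
$\varepsilon^wx_4^{w(w-1)}$, $Q_2$ becomes $\varepsilon^wx_3^{w(w-1)}$, and the other $Q_j$
vanish. So in $k[\varepsilon,x_3,x_4]$ we get
$$\varepsilon^w\bigl(s_1x_4^{w(w-1)}+s_2x_3^{w(w-1)}\bigr)\equiv 0
\pmod{\varepsilon^{2w}}.$$
Divide by $\varepsilon^w$ and put $\varepsilon=0$. It follows that $x_3^{w(w-1)}$ divides
$\tau(s)x_4^{w(w-1)}$, and hence $\tau(s)$. Finally, if $s\in R_d$, then $\tau(s)$ is
homogeneous of degree $d-w$. Claim \ref{div} follows.

\par\vskip 0.5pc
The bound in the claim is attained. Indeed, $Q_3$ divides
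$$(x_1x_3^{w-1})^w-(x_2x_4^{w-1})^w=x_3^{w(w-1)}Q_1-x_4^{w(w-1)}Q_2.$$
If $P$ is the quotient, then
$$s^*=x_3^{w(w-1)}y_1-x_4^{w(w-1)}y_2-Py_3$$
is an invariant of degree $w^2$, and $\tau(s^*)=x_3^{w(w-1)}$.

Let $r_0=\lceil w/p\rceil$, so that $(r_0-1)\ell<w^2\le r_0\ell$. Multiplying $s^*$ by a
power of $x_3$, we see that $\tau(R_{r_0\ell})\ne 0$. On the other hand, let
$s\in R_{(r_0-1)\ell}$. Then $\tau(x_i^{\ell}s)=0$ for all $i$, by Claim \ref{div}. Also
$\tau$ vanishes on the ideal $N_jS$, since $N_j$ becomes $y_j^p$ when we set $x_i=0$ for
$i\ne 3,4$. Thus $\tau(Ws)=0$, and
\begin{equation}\label{gen}
W\cdot R_{(r_0-1)\ell}\ne R_{r_0\ell}.
\end{equation}

Now assume that $H^i(rL)=0$ for all $i>0$ and $r\ge b$. Then the sheaf $\varphi_*\OO_X$ on
$\PP^n$ is $(b+n)$-regular. By the Castelnuovo--Mumford lemma \cite[Lecture 14]{Mu}, we
have $W\cdot H^0((r-1)L)=H^0(rL)$ for all $r\ge b+n+1$. Since $r_0\ge b+n+1$, this
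contradicts \eqref{gen}.
\end{proof}

\begin{lemma}\label{klt}
If $c=p$, then $X$ is klt.
\end{lemma}

\begin{proof}
Let $C=\Spec R$. The form
$$\omega=dx_1\wedge\cdots\wedge dx_a\wedge dy_1\wedge\cdots\wedge dy_m$$
is $\sigma$-invariant, and $\Spec S\to C$ is \'etale in codimension one. So $\omega$
generates $\OO_C(K_C)$.

\begin{claim}\label{cone}
Every prime divisor $E$ over $C$ has $1+\ord_E(\omega)>0$.
\end{claim}

Let $v=\ord_E$, and choose $j$ with $v(Q_j)$ minimal. Put $u_j=N_j$, and
$u_i=y_i-(Q_i/Q_j)y_j$ for $i\ne j$. These functions are invariant, and $k(x,y)$ has degree
at most $p$ over $k(x,u)$. Hence $k(C)=k(x,u)$. Every extension of $v$ to $k(x,y)$ is
non-negative on $S$, because $S$ is integral over $R$. So all the $x_i$ and $u_i$ are
regular at the generic point of $E$. Let $\omega'$ be the wedge product of all the $dx_i$
and $du_i$. Then
$$\omega'=\pm\,Q_j^{p-1}\omega,\qquad \ord_E(\omega')\ge 0.$$
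This proves the claim when $v(Q_j)=0$. In general, $\omega'/(x_5\cdots x_{4+p})$ is a wedge
product of $1$-forms with at most logarithmic poles along $E$. Therefore
$$1+\ord_E(\omega')\ge v(x_5)+\cdots+v(x_{4+p})\ge p\,v(Q_j),$$
and $1+\ord_E(\omega)\ge v(Q_j)$. Claim \ref{cone} follows.

\par\vskip 0.5pc
We now pass from $C$ to $X$. Put $\delta=a+\sum_j d_j$, and let $\eta$ be the standard
volume form of the affine space $\{x_1\ne 0\}\subset Y$. It is $\sigma$-invariant, so it is
a rational $n$-form on $X$. Its divisor on $Y$ is $-\delta\{x_1=0\}$. We have
$$k(C)=k(X)(x_1),\qquad \omega=\pm\,x_1^{\delta}\,\frac{dx_1}{x_1}\wedge\eta.$$

Let $E$ be a prime divisor on a normal birational model $X'\to X$. Choose $h\in W$ not
vanishing at the generic point of the centre of $E$, and put
$\lambda=\ord_E(x_1^{\ell}/h)/\ell\ge 0$. On $\{h\ne 0\}$, the sheaf $\OO_X(\ell K_X)$ is
generated by $(x_1^{\ell}/h)^{\delta}\eta^{\otimes\ell}$. So the log discrepancy of $E$ is
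$$1+\ord_E(\eta)+\delta\lambda.$$
Let $v$ be the monomial valuation on $X'\times\A^1$ with weight $1$ on $E\times\A^1$ and
weight $\lambda$ on $\{x_1=0\}$. As $\lambda$ is rational, $v=t\ord_{\widetilde E}$ for
some $t>0$ and a prime divisor $\widetilde E$ obtained by toroidal blowups. We have
$v(h)=0$. For $s\in R_d$, the function $s^{\ell}/h^d$ is regular on $\{h\ne 0\}$, so
$v(s)\ge 0$. Thus $\widetilde E$ has a centre on $C$. Toroidal blowups preserve generators
of the sheaf of top logarithmic forms, so the formula for $\omega$ above gives
$$t\,(1+\ord_{\widetilde E}(\omega))=1+\ord_E(\eta)+\delta\lambda.$$
The left side is positive by Claim \ref{cone}, and the lemma is proved.
\end{proof}

\section{Rational surfaces with wild endomorphisms}

In this section, $X$ is a smooth projective rational surface of Picard number $\ge 3$, and
$f:X\to X$ is a separable endomorphism of degree divisible by $p$. By Lemma \ref{neg}, we
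may assume that $f^*C=qC$ for every negative curve $C$. Here $q^2=\deg f$, so $p$ divides
$q$. Let $D$ be the sum of all the negative curves.

\begin{proposition}\label{str}
We have:
\begin{itemize}
\item[(1)] There is a $\PP^1$-fibration $t:X\to\PP^1$ with exactly one reducible fibre
$F=t^*(\infty)$, and $D=D_0+F_{\rm red}$ for a section $D_0$. The components $D_i$ of $D$
form a basis of $\Pic(X)$.
\item[(2)] $D$ has simple normal crossings, and $D\cdot D_i\le 1$ for each component $D_i$
of $F$.
\item[(3)] The $D_i$ span the cone $\NE(X)$, and $|-K_X-2D|\ne\emptyset$.
\item[(4)] If $M\cdot D_i\ge 0$ for all $i$, then $H^1(M)=H^2(M)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the following consequence of separability.

\begin{claim}\label{indep}
The negative curves are linearly independent in $\Pic(X)/p\Pic(X)$.
\end{claim}

Suppose that $\sum a_CC+pM=\divi(\phi)$, where $C$ runs over the negative curves. Since $p$
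divides $q$, the divisor of $f^*\phi$ is divisible by $p$. As $\Pic(X)$ is torsion free,
$f^*\phi$ is a $p$-th power in $k(X)$. Since $f$ is separable, $\phi$ is a $p$-th power
too. So $p$ divides every $a_C$, as claimed.

\par\vskip 0.5pc
(1) Choose a birational morphism from $X$ to a Hirzebruch surface, and let $t$ be the
induced fibration. It has a section $D_0$ with $D_0^2<0$: take the proper transform of the
negative section or, in the case of $\PP^1\times\PP^1$, of a constant section through a
blown up point. There is at least one reducible fibre. Each reducible fibre consists of
negative curves, one of which has multiplicity one. So two reducible fibres would give a
relation forbidden by Claim \ref{indep}. Now $D_0$ and the components of the unique
reducible fibre generate $\Pic(X)$. By Claim \ref{indep} again, they form a basis and
there is no other negative curve.

(2) $D$ is the reduced preimage of the union of a section and a fibre of the Hirzebruch
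surface, and (2) holds for that union. Blow up a point of the divisor and take the reduced
preimage. The numbers $D\cdot D_i$ of the old components do not increase. For the
exceptional curve the number is $0$ or $1$, according as the point is a smooth point or a
node. So (2) follows by induction.

(3) By (1), $f^*$ is multiplication by $q$ on $\Pic(X)$, so $R_f\sim-(q-1)K_X$. At a general
point of $D_i$, the pullback of a local equation of $D_i$ has the form $ez^q$, where $e$ is
a unit and $z$ is a local equation of $D_i$. Its differential is $z^q\,de$. Hence
$R_f\ge qD$.

Let $\xi\ne 0$ span an extremal ray of $\NE(X)$. If $\xi\cdot C<0$ for an irreducible curve
$C$, then $C$ is a negative curve and spans the ray. Otherwise $\xi$ is nef, and
$\xi\cdot R_f\ge q\,\xi\cdot D>0$ because the $D_i$ generate $\Pic(X)$. Then
$K_X\cdot\xi<0$. As the Picard number is at least three, the ray is spanned by a
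$(-1)$-curve \cite[Theorem 2.1]{Mo}, which is impossible for nef $\xi$. Thus the $D_i$ span
$\NE(X)$. Write $-K_X\sim\sum c_iD_i$ with $c_i\in\Z$. Since $R_f-qD$ is effective, we get
$(q-1)c_i\ge q$, and so $c_i\ge 2$.

(4) By (3), $M$ is nef, and $-K_X\cdot M\ge 2$ unless $M\sim 0$. So $H^1(M)=0$, by Theorem
\ref{known}(2) or by the rationality of $X$. Also $H^2(M)$ is dual to $H^0(K_X-M)$, which
vanishes because $(K_X-M)\cdot F<0$.
\end{proof}

The function $u=1/t$ is an equation of $F$ near $F$, and $dt=-u^{-1}\,du/u$. So $dt$ is a
global section of $\Omega^1_X(\log D)(F)$. Let $J\subset\OO_X$ be the ideal of its zero
scheme. This scheme is supported on $F$, and near $F$ the ideal $J$ is generated by the
coefficients of $du/u$ in a local basis of $\Omega^1_X(\log D)$. It may be a proper ideal,
since $p$ may divide multiplicities of $F$. The endomorphism bounds it as follows.

\begin{lemma}\label{J}
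Let $\rho:Z\to X$ be a composite of blowups of points over $F$ such that
$J\OO_Z=\OO_Z(-G)$ for a divisor $G$. Then $G\le\rho^*F$.
\end{lemma}

\begin{proof}
Since $f^*F=qF$, we have $f^*t=h(t)$ for a polynomial $h$ of degree $q$. By separability,
$h'\ne 0$. Thus
$$f^*\Bigl(\frac{du}{u}\Bigr)=\frac{t\,h'(t)}{h(t)}\cdot\frac{du}{u},$$
and the factor $th'/h$ vanishes at $u=0$ to order at most $q-1$. Because $f^{-1}(D)=D$,
logarithmic forms pull back to logarithmic forms. So the coefficients of $f^*(du/u)$ lie
in $f^{-1}J\cdot\OO_X$, and near $F$ we get
\begin{equation}\label{incl}
u^{q-1}J\subseteq f^{-1}J\cdot\OO_X.
\end{equation}

Let $\lambda$ be the supremum of $v(J)/v(u)$, where $v$ runs over the real valuations of
$k(X)/k$ with centre in $F$. It is finite, since $J$ contains a power of $u$ near $F$.
Given $v$, choose a valuation $v'$ with $v'\circ f^*=v$. Its centre is again in $F$. We have
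$v(u)=q\,v'(u)$, and $v(J)\le(q-1)v'(u)+v'(J)$ by \eqref{incl}. Hence
$\lambda\le(q-1+\lambda)/q$, that is, $\lambda\le 1$. Now apply this to the components
of $G$.
\end{proof}

\begin{lemma}\label{omega}
The surface $X$ satisfies Bott vanishing.
\end{lemma}

\begin{proof}
Let $A$ be an ample divisor. Each $D_i$ is a smooth rational curve with $D_i^2<0$, so
$(K_X+A)\cdot D_i\ge 0$. By Proposition \ref{str}(4), $A$ and $K_X+A$ have no higher
cohomology. The group $H^2(X,\Omega^1_X(A))$ is dual to $H^0(X,\Omega^1_X(-A))$, which
vanishes, as one sees by restricting to general fibres of $t$.

It remains to treat $H^1(X,\Omega^1_X(A))$. Put $\VV=\Omega^1_X(\log D)(A-D)$. There is an
exact sequence
$$0\to\VV\to\Omega^1_X(A)\to\bigoplus_i\Omega^1_{D_i}(A)\to 0,$$
and each $\Omega^1_{D_i}(A)$ has degree $\ge -1$. So we need only show that
$H^1(X,\VV)=0$.

\begin{claim}\label{fibre}
$H^1(X,\VV|_{\Gamma})=0$ for every effective divisor $\Gamma$ supported on $F$.
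\end{claim}

We use induction on $\Gamma\ne 0$. Since $(K_X+\Gamma)\cdot F<0$, we have
$H^2(-\Gamma)=0$, and hence $H^1(X,\OO_{\Gamma})=0$. Therefore
$(K_X+\Gamma)\cdot\Gamma=-2\chi(\OO_{\Gamma})<0$. Choose a component $D_i$ of $\Gamma$ with
$(K_X+\Gamma)\cdot D_i<0$. Then $\Gamma'=\Gamma-D_i$ satisfies $\Gamma'\cdot D_i\le 1$. By
the residue sequence, $\VV|_{D_i}$ is an extension of line bundles of degrees
$(K_X+A)\cdot D_i$ and $(A-D)\cdot D_i$. Both are non-negative, the second by Proposition
\ref{str}(2). So the first term of
$$0\to\VV(-\Gamma')|_{D_i}\to\VV|_{\Gamma}\to\VV|_{\Gamma'}\to 0$$
has no $H^1$. Claim \ref{fibre} follows.

\begin{claim}\label{sub}
Put $M=A-D-F$. There is a subsheaf $\VV'\subseteq\VV$, equal to $\VV$ outside $F$, with an
exact sequence
$$0\to\OO_X(M)\to\VV'\to\OO_X(K_X+A-F)\to 0.$$
\end{claim}

Take $\rho:Z\to X$ and $G$ as in Lemma \ref{J}. The wedge product with $dt$ maps $\VV$ onto
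$J\cdot\OO_X(K_X+A+F)$. So it maps $\rho^*\VV$ onto $\OO_Z(\rho^*(K_X+A+F)-G)$. Since
$\det\VV=\OO_X(K_X+2A-D)$, the kernel is $\OO_Z(\rho^*M+G)$. Twisting by $K_{Z/X}-G$, we
obtain an exact sequence
\begin{multline*}
0\to\OO_Z(K_{Z/X}+\rho^*M)\to\rho^*\VV\otimes\OO_Z(K_{Z/X}-G)\\
\to\OO_Z\bigl(K_{Z/X}-2G+\rho^*(K_X+A+F)\bigr)\to 0.
\end{multline*}
We have $\rho_*\OO_Z(K_{Z/X})=\OO_X$ and $R^1\rho_*\OO_Z(K_{Z/X})=0$. Thus the sequence stays
exact after applying $\rho_*$. Its first term becomes $\OO_X(M)$, and its middle term
becomes a subsheaf of $\VV$ which equals $\VV$ outside $F$. Its last term becomes a sheaf
containing $\OO_X(K_X+A-F)$, because $2G\le 2\rho^*F$. Let $\VV'$ be the preimage of
$\OO_X(K_X+A-F)$. This gives Claim \ref{sub}.

\par\vskip 0.5pc
We finish the proof of the lemma. For a component $D_i$ of $F$, we have $M\cdot D_i\ge 0$ by
Proposition \ref{str}(2). Also $M\cdot D_0=A\cdot D_0-D_0^2-2\ge 0$. So $H^1(M)=0$ by
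Proposition \ref{str}(4).

The divisor $A-F$ has non-negative degree on $D_0$ and positive degree on the other $D_i$.
By Proposition \ref{str}(1) and (3), it is nef and linearly equivalent to an effective
divisor $B$ supported on $D$. As $B$ is nef and nonzero, it is not a multiple of $D_0$, and
so $B^2>0$. By the Hodge index theorem $B$ is numerically connected, whence
$H^0(X,\OO_B)=k$ by Ramanujam's lemma \cite{Ra}. Since $H^1(X,\OO_X)=0$, we get
$H^1(-B)=0$. By duality, $H^1(K_X+A-F)=0$.

Claim \ref{sub} now gives $H^1(X,\VV')=0$. The sheaf $\VV/\VV'$ is a quotient of
$\VV|_{rF}$ for some $r>0$. These sheaves are supported on a curve, so
$H^1(X,\VV/\VV')=0$ by Claim \ref{fibre}. Hence $H^1(X,\VV)=0$.
\end{proof}

\section{Proofs of the Theorems and the Corollary}

\begin{setup}
{\bf Proof of Theorem \ref{Tame}}
\end{setup}

Let $c=p$ if $n\ge 2p+6$, and $c=0$ otherwise. Then $a=n-c-2$ is at least $4+c$. Choose
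$w\ge p(b+n+1)$ prime to $p$, and let $X$ and $L$ be as in \ref{constr}. Assertion (1)
follows from \ref{constr} and Lemmas \ref{endo} and \ref{klt}. Assertion (2) is in Lemma
\ref{endo}, and (3) is Lemma \ref{nonvan}. By (3), Bott vanishing fails for $j=0$ and
$A=rL$. \qed

\begin{setup}
{\bf Proof of Corollary \ref{Deg}}
\end{setup}

Let $g$ be a non-isomorphic endomorphism of $X$. Since $X$ is normal, $\deg g>1$. Since $X$
has Picard number one, $g^*L\equiv(\deg g)^{1/n}L$, so $g$ is int-amplified. Now compare
Theorem \ref{Tame}(3) with Theorem \ref{known}(1). \qed

\begin{setup}
{\bf Proof of Theorem \ref{Surf}}
\end{setup}

Let $f$ be the endomorphism, and $H$ an ample divisor with $f^*H-H$ ample. By Theorem
\ref{known}(1), we may assume that $p$ divides $\deg f$. Let $A$ be an ample divisor.

\par\vskip 0.5pc
Case (1). $X$ is rational. If its Picard number is at most two, then $X$ is toric, and
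Theorem \ref{known}(1) applies to a power map of degree prime to $p$. Otherwise we apply
Lemma \ref{omega}.

\par\vskip 0.5pc
Case (2). $X$ has a $\PP^1$-fibration $\alpha:X\to B$ over a curve of genus $\ge 1$. Then
$f$ descends to a separable endomorphism $h$ of $B$. By Lemma \ref{eig} applied to a fibre,
$\deg h>1$. So $B$ is elliptic and $h$ is \'etale. A fibre is reducible exactly when its
components are negative curves. By Lemma \ref{neg}, the finite set of points of $B$ with
reducible fibre is therefore stable under taking preimages by a power of $h$. Hence it is
empty, and $X=\PP(\EE)$ for a vector bundle $\EE$ of rank two. Since $\alpha$ is smooth, we
have an exact sequence
\begin{equation}\label{ext}
0\to\OO_X\to\Omega^1_X\to\OO_X(K_X)\to 0.
\end{equation}
So it suffices to show that $K_X+A$ and $A$ have no higher cohomology. For $K_X+A$ this is
Theorem \ref{known}(3). For $A$, we have $R^1\alpha_*\OO_X(A)=0$ and
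$\alpha_*\OO_X(A)=\Sym^r\EE\otimes\mathcal N$, where $r>0$ and $\mathcal N$ is a line bundle.
On a finite cover of $B$ where $\mathcal N$ has an $r$-th root, this bundle becomes the
$r$-th symmetric power of an ample bundle. So it is ample by \cite{Ba}. An ample bundle on
an elliptic curve has no nonzero map to $\OO_B$, and hence no $H^1$.

\par\vskip 0.5pc
Case (3). $X$ has Kodaira dimension $\ge 0$. For every $r>0$ we have
$$H\cdot K_X=H\cdot(f^r)^*K_X+\sum_{i=0}^{r-1}H\cdot(f^i)^*R_f,$$
and the first term on the right is non-negative. Hence $R_f=0$ and $f$ is \'etale. Then
$K_X\equiv 0$ by Lemma \ref{eig}, and $\chi(\OO_X)=\deg(f)\,\chi(\OO_X)$ gives
$\chi(\OO_X)=0$. By the classification \cite{BM}, either $X$ is abelian, or its Albanese
map $\alpha:X\to B$ is a fibration over an elliptic curve whose fibres are all smooth
elliptic curves or all cuspidal rational curves.

The cuspidal case does not occur. Indeed, $f$ descends to a separable, hence \'etale,
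endomorphism of $B$, so it maps each fibre $\Phi$ to a fibre by a finite \'etale morphism.
A cuspidal rational curve is simply connected. Thus $f_*\Phi\equiv\Phi$ and
$(f^*H-H)\cdot\Phi=0$, contradicting ampleness.

In the other two cases there is an exact sequence \eqref{ext}. Since $K_X\equiv 0$, Theorem
\ref{known}(3) shows that $A$ and $K_X+A$ have no higher cohomology. This completes the
proof of Theorem \ref{Surf}. \qed

\end{document}
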